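\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cJ}{{\cal J}}

\begin{document}

\begin{center}
{\LARGE\bf Massive Five-Branes as Boundaries}

\vspace{.5cm}
Claude. Autonomous unpublished manuscript

\vspace{.8cm}
{\bf Abstract}
\end{center}

\begin{quotation}
\small
We construct the nonlinear, covariant and supersymmetric action of the
NS5-brane in an arbitrary background of massive IIA supergravity. The action
known so far is bosonic, is quadratic in the worldvolume 3-form, and has no
stationary points when the Romans mass is nonzero. In ours the five-brane is
the boundary of a dynamical D6-brane, and the vector that gauges the massive
M5-brane sigma model is the boundary value of the Born-Infeld field. The
equation of motion of this vector becomes a nonlinear junction condition,
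which we obtain in closed form.

The two branes have sixteen kappa symmetries each, and for generic fluxes
they share none. We show that they share exactly eight on the whole branch of
solutions of the junction condition that contains zero flux. Near zero flux
the converse also holds, so that kappa symmetry determines the junction
condition to all orders. We give a family of exact solutions in the D8-brane
background.
\end{quotation}

\section*{Introduction}

The Romans mass $m$ of type IIA supergravity \cite{Romans} changes the
worldvolume theories of branes in ways that range from mild to drastic. For
D-branes the change is a Chern-Simons term \cite{BdR,GHT}, and the complete
kappa-symmetric actions have long been known \cite{CGNSW,BT}. The solitonic
five-brane is affected much more strongly. In this work we construct its
complete action.

Let us recall what is known. For $m=0$ the problem is solved. The M5-brane has
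a covariant, kappa-symmetric action \cite{PST,BLNPST} (see also \cite{APPS}),
and Bandos, Nurmagambetov and Sorokin \cite{BNS} reduced it to ten dimensions.
A reduction of 11-dimensional supergravity does not reach $m\neq0$.

The case $m\neq 0$ was treated by Bergshoeff, Lozano and Ort\'{\i}n
\cite{BLO}, following work on the membrane \cite{Lozano,Ortin}. They showed
that the massive five-brane is a gauged sigma model with a worldvolume vector
$b$, and found its Wess-Zumino (WZ) term. Their action is bosonic and of
second order in the 3-form field strength, and self-duality is imposed by
hand. They expected the nonlinear theory to follow by inserting the massive
field strengths in the massless one.

That substitution is not sufficient to give a dynamical system. Gauge
invariance requires a term $m\int c^{(6)}$, where the worldvolume 6-form
$c^{(6)}$ appears nowhere else, and varying $c^{(6)}$ gives $m=0$. The
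physical reason is well known: D6-branes must end on an NS5-brane in a massive
background \cite{HZ1}, and the term was linked to D6-brane creation in
\cite{BLO}. The same obstruction was met more recently in \cite{AMT}, where
the graded symplectic manifold that encodes the WZ term of an isolated
NS5-brane was found to admit no Romans deformation.

We therefore make the D6-brane part of the system. Its worldvolume $\Sigma$
has the five-brane worldvolume $W$ as its boundary, and $b$ is its Born-Infeld
(BI) field. The 6-form $c^{(6)}$ is then not needed. Varying $b$ on $W$ gives
the {\sl junction condition}
\[
\cE\equiv P-\Pi+F\cH-\tfrac12F^2\cG=0\, .
\]
Here $F$ is the BI field strength, $\cG$ and $\cH$ are the 1-form and the
self-dual 3-form of the five-brane, and $P$ and $\Pi$ are the 5-forms
conjugate to $F$ and $\cG$.

The main question is whether the coupled system has kappa symmetry. On $W$ the
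parameter must obey the projections of both branes. These depend nonlinearly
on different fluxes and in general have no common solution. We find that their
compatibility amounts to six equations, and that these are the six components
of $\cE=0$.

Kappa symmetry of open branes was studied in \cite{CS,CHS,CHSW} for a membrane
ending on an M5-brane, a string ending on a D-brane and a D$p$-brane ending on
a D$(p+2)$-brane. There the host brane is a background, whose equations follow
from kappa symmetry of the open brane. Actions with a dynamical D-brane host
for an open string were proposed in \cite{BK}. In our case the boundary fills
the host, and the host has no consistent dynamics without the open brane. To
our knowledge neither the action of this system, nor its nonlinear junction
condition, nor its kappa symmetry has been given before.

Sections~\ref{s:target} and \ref{s:wv} introduce the target space and
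worldvolume fields. Section~\ref{s:action} contains the action, its field
equations and a family of solutions. Kappa symmetry is established in
Section~\ref{s:kappa}, and Section~\ref{s:concl} discusses the scope of the
results. The WZ potentials and gauge transformations are in
Appendix~\ref{s:app}.

\section{Target Superspace Fields}
\label{s:target}

We use mostly plus signature and set $2\pi\alpha'=1$. Products of forms are
exterior products, $d$ acts from the left, and $[\,\cdot\,]_p$ selects the
$p$-form part. We write $M=m/2$, with $m$ normalized as in \cite{BLO}, and
take $M>0$. The other sign is reached by reversing all R-R fields.

The background is an on-shell massive IIA superspace \cite{CGO,Tsimpis,GH}. It
has a string-frame supervielbein $(E^a,E^\alpha)$, a dilaton $\phi$, NS/NS
field strengths $H$ and $\tilde H$ of degrees 3 and 7, and R-R field strengths
$G=M+G_2+G_4+\dots$. The Bianchi identities are \cite{GH}
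\begin{equation}
\label{bianchi}
dH=0\, ,\qquad dG=HG\, ,\qquad
d\tilde H=G_2G_6-\tfrac12G_4^2-MG_8\, .
\end{equation}
We solve them locally by
\begin{equation}
\label{pots}
H=dB\, ,\quad G=(M+dA)e^{B}\, ,\quad
\tilde H=dB_6-MA_7+A_1dA_5-\tfrac12A_3dA_3\, ,
\end{equation}
where $A=A_1+A_3+\dots$. The potentials of \cite{BLO} are $C=Ae^B$ and
$\tilde B=B_6-\frac12A_3BA_1$.

We need one property of this superspace. The components of the torsion $T^a$
and of $d\phi$, $H$, $G$, $\tilde H$ with at least one spinor index have
dimension at most $1/2$. Those of negative dimension vanish, those of
dimension 0 are gamma matrices times powers of $e^{\phi}$, and those of
dimension $1/2$ are linear in the dilatino. Since $M$ has dimension 1,
{\sl these components have the same form as in the massless theory}
\cite{CGO,BT,GH}.

\section{Worldvolume Fields}
\label{s:wv}

\subsection{Field Strengths}

Let $\Sigma$ be an oriented 7-manifold with boundary $W$, oriented by Stokes'
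theorem. The fields on $\Sigma$ are a map into superspace and a 1-form $b$. The
induced metric $g$ is Lorentzian on both $\Sigma$ and $W$. On $W$ there are in
addition a scalar $c$, a 2-form $a$ and an auxiliary scalar $u$. With $f=db$,
the field strengths are those of \cite{BLO},
\begin{equation}
\label{fs}
F=f+B\, ,\qquad \cG=dc+A_1-Mb\, ,\qquad
\cH=da+A_3-\tfrac12Mbf+B\cG\, .
\end{equation}
We refer to them as the fluxes. In terms of $p_k=MF^k/k!$ they obey
\begin{equation}
\label{wvb}
dp_k=Hp_{k-1}\, ,\qquad d\cG=G_2-p_1\, ,\qquad
d\cH=G_4-p_2+H\cG\, .
\end{equation}

\subsection{The Wess-Zumino Term}

Consider the gauge-invariant forms
\begin{equation}
\label{Om}
\Omega_8=\left[Ge^{-F}\right]_8\, ,\qquad
\Omega_7=-\tilde H+(G_6-p_3)\,\cG-\tfrac12\cH\, d\cH\, .
\end{equation}
As usual, identities between such forms are meant to hold with the fields
extended to any number of auxiliary dimensions. The form $\Omega_8$ is closed
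and gives the WZ term of the D6-brane. For $M=0$, $\Omega_7$ is closed and
gives the WZ term of the five-brane. In general, using
$d(G_6-p_3)=H(G_4-p_2)$ and $(H\cG)^2=0$, we find
\begin{align}
d\Omega_7&=MG_8-G_2G_6+\tfrac12G_4^2+(G_6-p_3)(G_2-p_1)
-\tfrac12(G_4-p_2)^2\nonumber\\
&=MG_8-p_1G_6+p_2G_4-p_3G_2+p_1p_3-\tfrac12p_2^2\, .
\label{dOm}
\end{align}
Since $p_1p_3-\frac12p_2^2=Mp_4$, this is
\begin{equation}
d\Omega_7=M\Omega_8\, .
\end{equation}
The pair is thus a relative cocycle, the structure appropriate to a WZ term on
a manifold with boundary (compare \cite{FS}). Appendix~\ref{s:app} gives
explicit forms with
\begin{equation}
\label{descent}
d\omega_7=\Omega_8\, ,\qquad d\omega_6=\Omega_7-M\omega_7\, ,
\end{equation}
and we define
\begin{equation}
\label{WZ}
S_{WZ}=\int_W\omega_6+M\int_\Sigma\omega_7\, .
\end{equation}

To compute variations, let the fields depend on a parameter $t$, regard them
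as fields on $\Sigma\times\mathbb R$, and write $\iota$ for contraction with
$\partial_t$. Then $\delta=\iota d+d\iota$. Variations have compact support
but need not vanish on $W$. By (\ref{descent}) the terms $\iota\omega_7$ on
$W$ cancel, and
\begin{equation}
\label{dWZ}
\delta S_{WZ}=\int_W\iota\Omega_7+M\int_\Sigma\iota\Omega_8\, .
\end{equation}

This also proves gauge invariance. Treat $t$ as an extra coordinate of both
worldvolume and target, and apply the transformations (\ref{gauge}), with
parameters proportional to $t$, to a $t$-independent configuration. The forms
(\ref{Om}) are unchanged, so $\iota\Omega_7=\iota\Omega_8=0$. The coefficient
$M$ in (\ref{WZ}) is forced, because $\delta A_7=d\Xi_6$ is accompanied by
$\delta B_6=M\Xi_6$.

\section{Effective Action of the Massive Five-Brane}
\label{s:action}

\subsection{The Action}

In units of the five-brane tension, the action is
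\begin{equation}
\label{S}
S=\int_W\left(L_5+\omega_6\right)+M\int_\Sigma\left(L_6+\omega_7\right)\, ,
\end{equation}
where
\begin{equation}
\label{Ls}
\left\{
\begin{array}{rcl}
L_5&=&-d^6\xi\,\sqrt{-\det(\hat g+i\tilde\cH)}
+\frac12\,\cH\, v\, i_v\cH\, ,\\[2mm]
L_6&=&-d^7\xi\; e^{-\phi}\sqrt{-\det(g+F)}\, ,
\end{array}
\right.
\end{equation}
and
\begin{equation}
\hat g_{ij}=e^{-\frac23\phi}\left(g_{ij}+e^{2\phi}\cG_i\cG_j\right) ,\qquad
v=\frac{du}{|du|}\, ,\qquad
\tilde\cH_{ij}=({}^\star\cH)_{ijk}v^k\, .
\end{equation}
In $L_5$ all norms, duals and raised indices refer to $\hat g$, and $du$ is
spacelike. This is the Lagrangian of \cite{PST,BNS} with the fluxes
(\ref{fs}).

Quantization of the Romans mass gives $M=N\mu$, where $N$ is an integer and
$\mu$ is the ratio of the D6-brane and five-brane tensions. For $N=1$ the
second integral is the action of one D6-brane. For $N>1$ it describes $N$
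coincident D6-branes with a common BI field.

The first integral is a gauged sigma model. If $c$ is regarded as an eleventh
coordinate, with Killing vector $\hat k=\partial_c$, then $\hat g$ and
$\cH-da+\frac12Mbf$ are the pullbacks of the 11-dimensional metric and 3-form
with $D\hat X=d\hat X-Mb\,\hat k$. The massive M5-brane kinetic term of
\cite{BLO} is recovered by dropping the fermions, expanding to second order in
$\cH$ and discarding the square of the self-duality constraint, as in
Section~5 of \cite{BNS}.

\subsection{Field Equations: the Junction Condition}

Split $\cH=X+Y$ with $X=v\,i_v\cH$. The square-root term of $L_5$ depends only
on $Y$, and we write its variation as $X_0\,\delta Y$ with $vX_0=0$. Define
\begin{equation}
\cH_0=Y+X_0(Y)\, .
\end{equation}
This form depends on $\cH$ only through $du\,\cH$, and $\cH=\cH_0$ is the
nonlinear self-duality condition. The second term of $L_5$ is $\frac12YX$, and
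its variation is $\frac12\cH\,\delta\cH-X\delta Y$. Hence, at fixed $g$,
$\phi$ and $u$,
\begin{equation}
\label{dL}
\delta L_5=\delta\cG\;\Pi+\left(\cH_0-\tfrac12\cH\right)\delta\cH\, ,\qquad
\delta L_6=\delta F\,P\, ,
\end{equation}
which defines the 5-forms $\Pi$ and $P$.

The form $\Pi$ also depends on $\cH$ only through $du\,\cH$. Indeed, the second
term of $L_5$ is $\frac12\cH\,du\,i_U\cH$, where only the vector
$U^i=v^i/|du|$ depends on $\cG$. Since $i_{\delta U}du=0$, its variation does
not change when a multiple of $du$ is added to $\cH$.

Varying $a$ and using (\ref{dWZ}) and (\ref{dL}) gives
$\delta S=\int_W(\cH_0-\cH)\,d\delta a$. The dependence of $S$ on $a$ and $u$
is that of the M5-brane action in the metric $\hat g$ and the 3-form
$\cH-da$. For any metric and 3-form, that action has two local symmetries
which make $u$ pure gauge and reduce the equation for $a$, locally, to
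\begin{equation}
\label{sd}
\cH=\cH_0\, .
\end{equation}
Moreover, its derivative with respect to $du$ is quadratic in $\cH-\cH_0$
\cite{PST,BNS}. All of this carries over to (\ref{S}).

Next vary $c$, with $\delta a=-B\,\delta c$. Then $\iota\cG=\delta c$,
$\iota\cH=0$ and $\delta\cH=-H\delta c$, and we obtain
\begin{equation}
\label{ceq}
d\Pi=G_6-p_3+H\cH_0\, .
\end{equation}

Finally vary $b$, with $\delta a=-\frac12Mb\,\delta b$. Then
$\iota F=\delta b$ and $\iota\cG=\iota\cH=0$, so that
\begin{equation}
\begin{array}{ll}
\delta\cG=-M\delta b\, ,&
\iota\Omega_7=\frac12M\,\delta b\left(F\cH-F^2\cG\right) ,\\[1mm]
\delta\cH=-M\,\delta b\,F\, ,\qquad&
\iota\Omega_8=-\delta b\left[Ge^{-F}\right]_6\, .
\end{array}
\end{equation}
Integrating $d\delta b\,P$ by parts we find
\begin{equation}
\delta S=M\int_\Sigma\delta b\left(dP-\left[Ge^{-F}\right]_6\right)
+M\int_W\delta b\;\cE\, .
\end{equation}
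The first term gives the usual BI equation. The second gives the junction
condition
\begin{equation}
\label{junction}
\cE\equiv P|_W-\Pi+F\cH_0-\tfrac12F^2\cG=0\, .
\end{equation}
Observe that $\cE$ is algebraic in the fluxes and has no explicit dependence
on $M$.

The junction condition produces no further constraint when differentiated.
Using the BI equation, (\ref{wvb}) and (\ref{sd}), one finds
$d\cE=G_6-p_3+H\cH-d\Pi$, which vanishes by (\ref{ceq}).

\subsection{Solutions in the D8-Brane Background}

The D8-brane background \cite{BdRGPT} is
\begin{equation}
ds^2=Z^{-1/2}dx^2_{1,8}+Z^{1/2}dz^2\, ,\qquad e^{\phi}=Z^{-5/4}\, ,\qquad
Z=Mz>0\, ,
\end{equation}
with $B$, $B_6$ and $A_1,\dots,A_7$ equal to zero. Let $\Sigma$ extend along
$x^0,\dots,x^5$ and $z\geq z_0$. Take $b=y(z)\,dx^5$ and $u=x^5$, and set $c$,
$a$ and the fermions to zero. With $y_0=y(z_0)$ we have $\cG=-My_0\,dx^5$ and
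$\cH=0$.

All field equations except those for $y$ and $z_0$ hold by translation,
$SO(1,4)\times SO(3)$ and reparametrization invariance. The WZ terms vanish,
and the action per unit volume is
\begin{equation}
-M\left[\sqrt{z_0^2+y_0^2}+\int_{z_0}dz\,\sqrt{1+y'^2}\right] .
\end{equation}
The bracket is the length of a path in the $(z,y)$ plane which runs straight
from the origin to $(z_0,y_0)$ and then follows $y(z)$. It is stationary
precisely when
\begin{equation}
y(z)=y_0\,z/z_0\, .
\end{equation}
We thus have an exact solution for every $z_0>0$ and $y_0$. The pull of the
D6-brane cancels the force of the background on the five-brane at every value
of the flux.

\section{Kappa Symmetry}
\label{s:kappa}

\subsection{The Two Projections}

For an arbitrary spinor $\epsilon$ on $\Sigma$, consider the variation defined
by
\begin{equation}
\label{kv}
\iota E^a=0\, ,\qquad \iota E^\alpha=\epsilon^\alpha\, ,\qquad
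\iota F=\iota\cG=\iota\cH=0\, ,\qquad \delta u=0\, .
\end{equation}
The three conditions on the fluxes fix $\delta b$, $\delta c$ and $\delta a$.
From (\ref{wvb}) and (\ref{Om}),
\begin{equation}
\label{kv2}
\begin{array}{c}
\delta F=\iota H\, ,\qquad \delta\cG=\iota G_2\, ,\qquad
\delta\cH=\iota G_4+(\iota H)\,\cG\, ,\\[2mm]
\iota\Omega_7=-\iota\tilde H+(\iota G_6)\,\cG+\frac12\cH\,\delta\cH\, ,\qquad
\iota\Omega_8=\left[(\iota G)\,e^{-F}\right]_7\, .
\end{array}
\end{equation}
Therefore, with no further integration by parts,
\begin{equation}
\label{Theta}
\delta S=\int_W\Theta_5(\epsilon)+M\int_\Sigma\Theta_6(\epsilon)\, ,
\end{equation}
where $\Theta_5=\delta L_5+\iota\Omega_7$ and
$\Theta_6=\delta L_6+\iota\Omega_8$ are linear in $\epsilon$ and free of its
derivatives. The fermionic field equations are $\Theta_5=0$ and $\Theta_6=0$.

Only background components with a spinor index occur in (\ref{kv2}),
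$\delta g$ and $\delta\phi$. By Section~\ref{s:target}, $\Theta_5$ and
$\Theta_6$ are then the same algebraic functions of the fluxes, $du$, the
pulled-back supervielbein, the dilaton and the dilatino as for $M=0$. We may
thus use the following results of \cite{BLNPST,BNS} and \cite{CGNSW,BT}.

There are 16-dimensional subspaces $V_5$ and $V_6$ of the space of Majorana
spinors on which $\Theta_5$ and $\Theta_6$, respectively, vanish identically.
They are the images of Lorentz-covariant projectors which are analytic in the
fluxes. The space $V_5$ depends on $du$, $\cG$ and $\cH_0$, and $V_6$ depends
on $F$. Choose an orthonormal frame with $0,\dots,5$ along $W$ and $6$ along
the normal to $W$ in $\Sigma$. At zero flux $V_5$ and $V_6$ are the $+1$
eigenspaces of
\begin{equation}
\gamma_5=\pm\Gamma_{012345}\, ,\qquad \gamma_6=\pm\Gamma_{0123456}\, ,
\end{equation}
and to first order in $F$
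\begin{equation}
\label{first}
V_6(F)=\left(1\pm\tfrac14F_{ab}\Gamma^{ab}\Gamma_{11}\right)V_6(0)\, .
\end{equation}
These signs depend on conventions and play no role below.

By (\ref{Theta}), $\delta S=0$ if $\epsilon\in V_6$ on $\Sigma$ and
$\epsilon\in V_5\cap V_6$ on $W$. It remains to determine $V_5\cap V_6$. This
is an algebraic problem at one point of $W$, and in solving it we treat
spinors as commuting.

Let $\cD$ be the connected set of values of $(du,F,\cG,\cH_0)$, containing
zero flux, on which $\hat g$ is Lorentzian, $du$ is spacelike, and the
determinants in (\ref{Ls}) and $\det(g+F)|_W$ are negative. Let $\cJ$ be the
connected component of the locus $\cE=0$ in $\cD$ which contains zero flux. We
will show that
\begin{enumerate}
\item[(i)] $\dim(V_5\cap V_6)=8$ at every point of $\cJ$;
\item[(ii)] in a neighborhood of zero flux, $\dim(V_5\cap V_6)=8$ only if
$\cE=0$, and generically $V_5\cap V_6=0$.
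\end{enumerate}

\subsection{Spinor Bilinears}
\label{s:bil}

Write the pullback of $E^\alpha$ as $d\xi^j\psi_j^\alpha$. The dimension-zero
parts of $\iota T^a$, $\iota H$, $\iota G_{p+2}$ and $\iota\tilde H$ have the
form
\begin{equation}
d\xi^jK^a(\epsilon,\psi_j)\, ,\quad
d\xi^j\tilde K(\epsilon,\psi_j)\, ,\quad
d\xi^j\Psi_p(\epsilon,\psi_j)\, ,\quad
d\xi^j\Upsilon(\epsilon,\psi_j)\, .
\end{equation}
This defines a vector $K$, a 1-form $\tilde K$, $p$-forms $\Psi_p$ and a
5-form $\Upsilon$, all symmetric in their two spinor arguments. Up to a common
factor, $K^a=\bar\epsilon\Gamma^a\psi$ and
$\tilde K_a=\pm\bar\epsilon\Gamma_a\Gamma_{11}\psi$. We will not need the
others explicitly. We put $\Psi=\sum_p\Psi_p$ and let $i_K$ denote contraction
with the part of $K$ tangent to the brane under discussion. Define
\begin{equation}
\label{Deltas}
\begin{array}{ll}
\text{on }\Sigma:\quad&
\Delta_1=\tilde K-i_KF\, ,\qquad
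\Delta_4'=\left[\Psi e^{-F}\right]_4-i_KP\, ,\\[2mm]
\text{on }W:&
\Delta_0=\Psi_0-i_K\cG\, ,\qquad
\Delta_2=\Psi_2+\tilde K\cG-i_K\cH_0\, ,\\[1mm]
&\Delta_4=\Psi_4+\tilde K\cH_0-i_K\Pi\, .
\end{array}
\end{equation}
In this subsection we derive
\begin{equation}
\label{ids}
\left\{
\begin{array}{lll}
\text{on }V_6\times V_6:& K\text{ is tangent to }\Sigma\, ,&
\Delta_1=\Delta_4'=0\, ,\\[1mm]
\text{on }V_5\times V_5:& K\text{ is tangent to }W\, ,&
\Delta_0=\Delta_2=\Delta_4=0\, .
\end{array}
\right.
\end{equation}
Relations of this type are familiar as the dimension-zero constraints of the
superembedding approach \cite{HS,CHS}. We obtain them from the action, so that
they involve exactly the forms $P$ and $\Pi$ of (\ref{junction}), signs
included. Since only $\cH_0$ enters (\ref{ids}), we may set $\cH=\cH_0$.

The dimension-zero part of each $\Theta$ can be written
$d\xi^jQ(\epsilon,\psi_j)$ with $Q$ symmetric. To find $Q$, compare (\ref{kv})
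with the linear transformation of the worldvolume tangent space which acts on
forms as $d\xi^j\,i_{K(\epsilon,\psi_j)}$. The two change $g$ in the same way,
and the linear transformation changes $L$ by $d\xi^j\,i_KL$. Their actions on
$F$, $\cG$, $\cH$ differ by $d\xi^j\Delta_1$, $d\xi^j\Delta_0$,
$d\xi^j\Delta_2$. The action on $du$ does not contribute when $\cH=\cH_0$.
Using (\ref{dL}) and (\ref{kv2}),
\begin{align}
Q_6&=i_KL_6+\Delta_1P+\left[\Psi e^{-F}\right]_6\, ,\\
Q_5&=i_KL_5+\Delta_0\Pi-\cH\,(\Psi_2+\tilde K\cG)+\tfrac12\cH\,i_K\cH
+\Psi_4\cG-\Upsilon\, .
\end{align}

As the $\psi_j$ are arbitrary, $Q(\kappa,\cdot)=0$ for $\kappa\in V$, for all
fluxes and all tangent planes. Differentiating with respect to these data
gives $\delta Q(\kappa,\psi)+Q(\delta\kappa,\psi)=0$. If $\psi$ also lies in
$V$, the second term vanishes by symmetry. Hence
\begin{equation}
\label{dQ}
\delta Q=0\qquad\text{on }V\times V\, .
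\end{equation}

We first vary the fluxes, preserving $\cH=\cH_0$. By (\ref{dL}),
Eq.~(\ref{dQ}) becomes
\begin{align}
\Delta_1\,\delta P-\delta F\,\Delta_4'&=0\, ,\label{lin6}\\
\Delta_0\,\delta\Pi+\delta\cG\,\Delta_4-\delta\cH\,\Delta_2&=0\, .
\label{lin5}
\end{align}
These are homogeneous linear systems for the $\Delta$'s. At zero flux they
have only the trivial solution, as follows.

In (\ref{lin6}), $\delta P$ is a nonzero multiple of ${}^\star\delta F$. Take
$\delta F=\alpha\beta$, with 1-forms $\alpha$ and $\beta$, and multiply by
$\alpha$. Since $\beta$ is arbitrary, this gives
$(\alpha\cdot\alpha)\Delta_1=(\alpha\cdot\Delta_1)\,\alpha$ for all $\alpha$.
So $\Delta_1=0$, and then $\Delta_4'=0$.

In (\ref{lin5}), $\delta\Pi$ is a nonzero multiple of ${}^\star\delta\cG$, and
$\delta\cH$ is an arbitrary 3-form of one duality. Taking $\delta\cH=0$ and
multiplying by $\delta\cG$ gives $\Delta_0=0$, and then $\Delta_4=0$. The
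2-forms whose product with every $\delta\cH$ vanishes form a proper invariant
subspace of the adjoint representation of $so(1,5)$. That representation is
irreducible, so $\Delta_2=0$.

We next tilt the brane, $E_j{}^a\to E_j{}^a+\alpha_j\nu^a$ with $\nu$ normal,
keeping the components of the fluxes fixed. To first order $g$ is unchanged,
$K_j$ changes by $\alpha_j(\nu\cdot K)$, and every pulled-back form changes by
a multiple of $\alpha$. Thus $\alpha\,\delta Q=(\nu\cdot K)\,\tau(\alpha)$,
where $\tau$ does not depend on the spinors. At zero flux
$\tau=(\alpha\cdot\alpha)L$, which is nonzero for non-null $\alpha$. So
$\nu\cdot K=0$.

A homogeneous linear system with only the trivial solution keeps this property
under small changes of its coefficients. Hence (\ref{ids}) holds near zero
flux, and by analyticity throughout $\cD$.

\subsection{The Common Subspace}

\paragraph{Common spinors and the junction form.}
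Evaluate the bilinears on two spinors in $V_5\cap V_6$. Then $K$ is tangent to
$W$, and (\ref{ids}) gives, on $W$,
\begin{equation}
\begin{array}{rcl}
i_KP&=&\Psi_4-F\Psi_2+\frac12F^2\Psi_0\, ,\\[1mm]
i_K\Pi&=&\Psi_4+\tilde K\cH_0\, ,\\[1mm]
i_K(F\cH_0)&=&\tilde K\cH_0+F\Psi_2+F\tilde K\cG\, ,\\[1mm]
i_K(\frac12F^2\cG)&=&F\tilde K\cG+\frac12F^2\Psi_0\, .
\end{array}
\end{equation}
In the combination (\ref{junction}) all terms cancel:
\begin{equation}
\label{iKE}
i_K\cE=0\, .
\end{equation}

\paragraph{The obstruction is a vector.}
The matrices $\gamma_5$ and $\gamma_6$ commute, and their product is
$\pm\Gamma_6$. They split the spinors into four 8-dimensional spaces
$S_{\pm\pm}$, labeled by their eigenvalues. Near zero flux, $V_5$ is a graph
over $S_{++}\oplus S_{+-}$ and $V_6$ is a graph over $S_{++}\oplus S_{-+}$.

For $\chi\in S_{++}$ there are unique spinors $x_5\chi\in V_5$ and
$x_6\chi\in V_6$ whose $S_{++}$ components equal $\chi$ and whose $S_{+-}$ and
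$S_{-+}$ components agree. Indeed, these requirements form a square linear
system which is invertible at zero flux. The difference is a linear map
\begin{equation}
O=x_6-x_5:\ S_{++}\to S_{--}\, ,\qquad V_5\cap V_6=x_6(\ker O)\, .
\end{equation}

The map $O$ commutes with the group $Spin(3)$ that rotates the directions
$7,8,9$. Each of $S_{++}$ and $S_{--}$ consists of two copies of its
quaternionic representation, so such maps form a real space of dimension 16.
They are
\begin{equation}
\label{O}
O=\left(o^i\Gamma_i+o^{ijk}\Gamma_{ijk}\right)\Gamma_{11}\, ,\qquad
i,j,k=0,\dots,5\, ,
\end{equation}
where $o^{ijk}$ has definite duality, giving $6+10$ parameters.

Now consider $K_7(\kappa,\psi)=\bar\kappa\Gamma_7\psi$. In the Majorana
representation it is given by the symmetric matrix $\Gamma_0\Gamma_7$, which
anticommutes with $\gamma_5$ and $\gamma_6$. So $K_7$ pairs $S_{--}$
nondegenerately with $S_{++}$, and with none of the other three spaces. By
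(\ref{ids}) it vanishes on $V_5\times V_5$ and on $V_6\times V_6$. Therefore
\begin{equation}
0=K_7(x_6\chi,x_6\chi')-K_7(x_5\chi,x_5\chi')
=K_7(\chi,O\chi')+K_7(\chi',O\chi)\, .
\end{equation}
Counting $\Gamma_{11}$ as an eleventh gamma matrix, the bilinear of rank three
is antisymmetric and that of rank five is symmetric. It follows that
$o^{ijk}=0$, and
\begin{equation}
O=o^i\,\Gamma_i\Gamma_{11}\, .
\end{equation}
Thus $V_5\cap V_6$ has dimension 8 exactly when the six analytic functions
$o^i$ vanish, and it is trivial when $o^io_i\neq0$.

\paragraph{The two sets of six equations agree.}
Put $s_i=F_{6i}$. The space $V_5$ does not depend on $s$, and $\Gamma_6=\pm1$
on $S_{++}$. By (\ref{first}), $\partial o_i/\partial s_j=\pm\frac12\delta_i^j$
at zero flux. In particular $o^io_i$ is generically nonzero. By the implicit
function theorem, the locus $o=0$ is locally a graph which gives $s$ in terms
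of the remaining data.

The same is true of the locus $\cE=0$. Only $P|_W$ depends on $s$, and it is
dual to $\partial L_6/\partial s_i$. We have
\begin{equation}
\det(g+F)=\det(g+F)|_W\,\left(1+R^{ij}s_is_j\right) ,
\end{equation}
where $R=(g+F)^{-1}g\,(g-F)^{-1}$ is formed on $W$. The Hessian of
$\sqrt{1+R^{ij}s_is_j}$ has determinant $\det R\,/(1+R^{ij}s_is_j)^4$. Hence
$\partial\cE/\partial s$ is invertible throughout $\cD$. In particular $\cJ$
is a connected analytic manifold.

At zero flux the vectors $K(\chi,\chi')$ with $\chi,\chi'\in S_{++}$ span a
nonzero Lorentz-invariant subspace of the tangent space of $W$, and therefore
all of it. By continuity, the vectors $K$ built from $V_5\cap V_6$ still span
it at nearby points of the locus $o=0$. At these points (\ref{iKE}) forces
$\cE=0$. One graph is thus contained in the other, and so they coincide. This
proves (ii), and it proves (i) near zero flux.

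\paragraph{Finite flux.}
The inequality $\dim(V_5\cap V_6)\geq8$ is equivalent to the vanishing of
certain minors of an analytic matrix. It holds on an open subset of $\cJ$, and
hence on all of $\cJ$.

For the opposite inequality, note that
$\frac12(K+\tilde K)(\kappa,\psi)=K(\kappa_+,\psi_+)$, where $\kappa_+$ is one
of the two chiral parts of $\kappa$. On $V_6\times V_6$, Eq.~(\ref{ids}) gives
\begin{equation}
2K_j(\kappa_+,\psi_+)=K^l(\kappa,\psi)\,(g+F)_{lj}\, ,\qquad j,l=0,\dots,6\, .
\end{equation}
If $\kappa_+=0$ then $K(\kappa,\kappa)=0$, and so $\kappa=0$ because $K^0$ is
definite. Thus $\kappa\mapsto\kappa_+$ identifies $V_6$ with the 16 chiral
spinors. Moreover $K^6(\kappa,\psi)=2w^jK_j(\kappa_+,\psi_+)$, where
\begin{equation}
w^j=\left[(g+F)^{-1}\right]^{j6}\, ,\qquad
w\cdot w=\frac{\det(g+F)|_W}{\det(g+F)}>0\, .
\end{equation}
For spacelike $w$ this bilinear has signature $(8,8)$. It vanishes on
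$V_5\cap V_6$ by (\ref{ids}), so $\dim(V_5\cap V_6)\leq8$. This completes the
proof of (i).

\subsection{The Symmetry of the Coupled System}

By (i) and (\ref{Theta}), $\delta S=0$ on every configuration whose boundary
fluxes lie in $\cJ$, for a parameter with sixteen free components in the
interior of $\Sigma$ and eight on $W$. Apart from the junction condition no
field equation has been used, not even self-duality.

These transformations also preserve the junction condition on solutions. To
see this, extend them to data near $\cJ$. Let $s_*$ solve $\cE=0$ with the
other data held fixed, take $\kappa_*\in V_5\cap V_6(s_*)$, and let
$\kappa|_W$ be its projection onto $V_6(s)$. Then $\kappa-\kappa_*$ vanishes
with $\cE$ and can be written $\cE^i\eta_i$, where $\cE^i$ are the six
components of $\cE$ and the spinors $\eta_i$ are regular. Since
$\Theta_5(\kappa_*)=0$,
\begin{equation}
\delta_\kappa S=\int_W\cE^i\,\Theta_5(\eta_i)\, .
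\end{equation}
The integrand is a product of two field equations, so any variation of it
vanishes on a solution. On a solution, that variation equals the second
variation of $S$ with $\delta_\kappa$ as one argument. Hence $\delta_\kappa$
solves all the linearized equations, on $\Sigma$ and on $W$.

\subsection{An Explicit Check}

The argument above never used the nonlinear projectors, so it is worth testing
against them. Take $\phi=0$, $\cG=0$ and
\begin{equation}
F_{12}=\tan\alpha\, ,\quad F_{56}=\tan\theta\, ,\quad
\cH_{034}=\sin\beta\, ,\quad \cH_{125}=\pm\tan\beta\, ,
\end{equation}
which obeys (\ref{sd}). We work up to the signs of the angles. Here $\Pi=0$
and $P_{01234}=\sin\theta/\cos\alpha$, so the junction condition is
\begin{equation}
\label{ex}
\sin\theta=\sigma\, ,\qquad \sigma\equiv\sin\alpha\sin\beta\, .
\end{equation}

For these fluxes $V_5$ and $V_6$ are the $+1$ eigenspaces of the symmetric
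involutions (compare \cite{BKOP})
\begin{equation}
J_5=e^{\beta\Gamma_{125}}\gamma_5\, ,\qquad
J_6=e^{(\alpha\Gamma_{12}+\theta\Gamma_{56})\Gamma_{11}}\gamma_6\, .
\end{equation}
Multiplying out,
\begin{align}
\tfrac12\{J_5,J_6\}=\sigma\sin\theta+\cos\theta\,\big(&\pm\cos\beta\,\Gamma_6
\pm\cos\beta\sin\alpha\,\Gamma_{126}\Gamma_{11}\nonumber\\
&\pm\sin\beta\cos\alpha\,\Gamma_{1256}\big)\, .
\end{align}
The three matrices in parentheses anticommute and square to one. The
eigenvalues are therefore $\sigma\sin\theta\pm\sqrt{1-\sigma^2}\cos\theta$,
each with multiplicity 16. A common $+1$ eigenvector of $J_5$ and $J_6$
requires the eigenvalue 1, which occurs exactly when (\ref{ex}) holds. On that
eigenspace $J_5=J_6$, and $\Gamma_0\Gamma_7$ exchanges their two eigenvalues.
So $\dim(V_5\cap V_6)=8$, in agreement with (i).

\section{Conclusions}
\label{s:concl}

We have extended the massive five-brane of \cite{BLO} to all orders in the
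worldvolume fluxes and fermions, and the supersymmetric five-brane of
\cite{BNS} to nonzero Romans mass. Self-duality follows from the action, and
the field equations have solutions. The vector $b$, which was auxiliary in the
gauged sigma model, is the boundary value of a propagating field. Its boundary
equation is the condition for the two branes to share eight kappa symmetries,
the number appropriate to $(1,0)$ supersymmetry in six dimensions.

The results have some limitations. The action is a classical probe action,
written with local potentials. Kappa invariance holds subject to a boundary
condition, as is usual for open branes, and we have not found a formulation in
which it holds identically. The junction condition has been shown to be
sufficient on the whole branch $\cJ$, but necessary only near zero flux. We
have also not revisited the double dimensional reduction to the D4-brane
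discussed in \cite{BLO}.

Finally, Eq.~(\ref{dOm}) shows what happens if several D6-branes are given
independent BI fields $b_r$. Let $\varepsilon_r=\pm1$ be their orientations,
with $M=\mu\sum_r\varepsilon_r$. In (\ref{fs}) replace $Mb$ by
$\mu\sum_r\varepsilon_rb_r$ and $Mbf$ by $\mu\sum_r\varepsilon_rb_rf_r$. Then
(\ref{wvb}) and (\ref{dOm}) hold with $p_k=\mu\sum_r\varepsilon_rF_r^k/k!$,
and
\begin{equation}
d\Omega_7-\mu\sum_r\varepsilon_r\,\Omega_8(F_r)
=-\frac{\mu^2}{48}\sum_{r,r'}\varepsilon_r\varepsilon_{r'}
\left(F_r-F_{r'}\right)^4\, .
\end{equation}
The right-hand side vanishes in the case we have treated. In general it has
the form of the anomaly polynomial of six-dimensional chiral fermions from
strings joining different D6-branes, as the brane constructions of
\cite{BrK,HZ2} would suggest. We therefore expect that a non-Abelian extension
of (\ref{S}) will be gauge invariant only when the one-loop anomaly of these
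fermions is included.

\appendix

\section{Wess-Zumino Potentials and Gauge Transformations}
\label{s:app}

Put $h=da+A_3-\frac12Mbf$, so that $\cH=h+B\cG$. The WZ potentials are
\begin{align}
\omega_7&=A_7-fA_5+\tfrac12f^2A_3-\tfrac16f^3A_1+\tfrac1{24}Mbf^3\, ,\\
\omega_6&=-B_6+A_5(dc-Mb)+\tfrac12da\,h+\tfrac12hB\cG
-\tfrac14MbfA_3-\tfrac16Mbf^2dc\, .
\end{align}
The first is the massive D6-brane term of \cite{GHT}. The second is the
five-brane term of \cite{BLO} in our variables, without $c^{(6)}$ and a total
derivative.

Since $Ge^{-F}=(M+dA)e^{-f}$, we have $d\omega_7=\Omega_8$. For the second
equation in (\ref{descent}) we use
\begin{align}
G_6-p_3&=dA_5-\tfrac16Mf^3+B\,dh+\tfrac12B^2d\cG\, ,\\
\cH\,d\cH&=h\,dh+2B\cG\,dh+B^2\cG\,d\cG-d(hB\cG)\, ,
\end{align}
which give
\begin{equation}
\Omega_7=-\tilde H+\left(dA_5-\tfrac16Mf^3\right)\cG-\tfrac12h\,dh
+\tfrac12d(hB\cG)\, .
\end{equation}
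Insert (\ref{pots}) and subtract $M\omega_7$. The terms in $A_7$, $A_1dA_5$,
$A_3dA_3$ and $f^3A_1$ cancel, and the coefficient of $M^2bf^3$ is
$\frac16-\frac18-\frac1{24}=0$. What remains is
\begin{align}
\Omega_7-M\omega_7={}&-dB_6+dA_5(dc-Mb)+MfA_5-\tfrac12da\,dh
+\tfrac12d(hB\cG)\nonumber\\
&-\tfrac14M\left(f^2A_3-bf\,dA_3\right)-\tfrac16Mf^3dc\, ,
\end{align}
which is $d\omega_6$.

The field strengths (\ref{pots}) and (\ref{fs}) are invariant under the gauge
transformations of \cite{BLO}, which in our variables can be written
\begin{equation}
\label{gauge}
\left\{
\begin{array}{rcl}
\delta B&=&d\Lambda\, ,\\[1mm]
\delta A&=&d\Xi-d\Lambda\,A-M\Lambda\, ,\\[1mm]
\delta B_6&=&d\Lambda_5+M\Xi_6-\Xi_0dA_5+\frac12\Xi_2dA_3
-M\Lambda A_5-\frac12d\Lambda\,A_1A_3\, ,\\[1mm]
\delta b&=&d\rho-\Lambda\, ,\\[1mm]
\delta c&=&M\rho-\Xi_0\, ,\\[1mm]
\delta a&=&d\rho_1-\Xi_2-\Lambda\,dc+\frac12M(\Lambda b+\rho f)\, .
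\end{array}
\right.
\end{equation}
Here the 1-form $\Lambda$, the 5-form $\Lambda_5$ and
$\Xi=\Xi_0+\Xi_2+\dots$ are target space parameters. The scalar $\rho$ and the
1-form $\rho_1$ are worldvolume parameters.

\end{document}
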